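\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{mtheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\ind}[2]{\#\mathrm{IndSub}((#1)\to #2)}
\newcommand{\wl}{\operatorname{wl}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\pth}[1]{\langle #1\rangle}

\title{Counting Small Induced Subgraphs with Edge-monotone Properties:\\
Cliques of Half the Size and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be a graph property that is closed under edge deletions and not constant on $k$-vertex graphs. We study the problem of counting the $k$-vertex induced subgraphs of an $n$-vertex graph that satisfy $\Phi$. D\"oring, Marx, and Wellnitz [STOC 2024] proved that this problem is \#W[1]-hard, and later work showed that it needs time $n^{\Omega(k)}$ under ETH. The strongest known reduction, due to Curticapean and Neuen [SODA 2025], starts from cliques of size about $k/4$.

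We show that the problem is at least as hard as counting cliques of size $k/2-o(k)$. The constant $1/2$ is the best possible for reductions via bicliques. We also raise the lower bound on the Weisfeiler--Leman dimension of the problem from $k/4$ to $2k/3-o(k)$, for every $\Phi$ and all large $k$. For infinitely many $k$ we obtain $10k/11$. For properties closed under taking subgraphs we obtain $k-o(k)$, which is asymptotically optimal.
\end{abstract}

\section{Introduction}

Many pattern counting problems ask how many $k$-sets of vertices in a large graph induce a subgraph of a prescribed kind. Following Jerrum and Meeks~\cite{JM}, we describe that kind by a \emph{graph property} $\Phi$, an isomorphism-invariant map from graphs to $\{0,1\}$, and we write
\[
\ind{\Phi,k}{G}=\sum_{U\subseteq V(G),\ |U|=k}\Phi(G[U]).
\]
The property is \emph{edge-monotone} if it is closed under edge deletions. It is \emph{nontrivial on $k$} if it takes both values on $k$-vertex graphs. Throughout, $n=|V(G)|$.

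D\"oring, Marx, and Wellnitz~\cite{DMW24} proved \#W[1]-hardness for every computable edge-monotone property that is nontrivial on infinitely many $k$. Under the Exponential-Time Hypothesis (ETH), they showed that the exponent of $n$ is $\Omega(\sqrt{\log k}/\log\log k)$. This was improved to $\Omega(k)$ in~\cite{CN,DMW25}.

The remaining question is the constant in front of $k$. Since ETH does not specify constants, the natural yardstick is clique counting. Computing $\ind{\Phi,k}{G}$ reduces to counting $k$-cliques, and by~\cite{CN} it is at least as hard as counting cliques of size about $k/4$. Our first result doubles this size.

\begin{mtheorem}\label{thm:one}
Let $\Phi$ be edge-monotone and nontrivial on $k$, and let $c\ge2$.
\begin{itemize}
\item If $k$ exceeds an absolute constant, then there is an $\ell\ge k/2-k^{0.525}$ such that any $O(n^c)$-time algorithm for $\ind{\Phi,k}{G}$ yields an $O(n^c)$-time algorithm for counting $\ell$-cliques.
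\item Let $p\ge11$ be a prime and let $q=p^a\le k/4$ with $a\ge1$. Then the same implication holds for counting modulo $p$, with $\ell=2q$.
\end{itemize}
\end{mtheorem}

Thus, if the optimal exponent for counting $\ell$-cliques is $(\alpha+o(1))\ell$, then the optimal exponent for $\Phi$ lies between $(\alpha/2-o(1))k$ and $(\alpha+o(1))k$. For counting modulo $p\ge11$ with $k\ge4p$, we can take $\ell>k/(2p)$, where the previous bound was $k/p^2$~\cite{CN}.

There is also an unconditional measure of hardness. The \emph{Weisfeiler--Leman dimension} $\wl(\Phi,k)$ is the least $d\ge1$ such that $\ind{\Phi,k}{\cdot}$ agrees on any two graphs that the $d$-dimensional Weisfeiler--Leman algorithm does not distinguish. It equals the largest treewidth in the expansion of the count into homomorphism counts, and so it governs the running time of the standard dynamic programming algorithm~\cite{CDM}. We always have $\wl(\Phi,k)\le k-1$, and the known lower bound for edge-monotone properties is $k/4$~\cite{CN}. For this measure we can go past $k/2$.

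\begin{mtheorem}\label{thm:two}
If $\Phi$ is edge-monotone and nontrivial on $k$, then $\wl(\Phi,k)\ge 2k/3-O(k^{0.525})$. The implied constant is absolute.
\end{mtheorem}

\begin{mtheorem}\label{thm:three}
Let $\Phi$ be edge-monotone and nontrivial on $k$.
\begin{itemize}
\item If $k=11q$, where $q>1$ is a power of $11$ or a prime larger than $2^{55}$, then $\wl(\Phi,k)\ge10k/11$.
\item For every $\varepsilon\in(0,1)$ there are $\delta>0$ and $k_0$, depending only on $\varepsilon$, such that the following holds for $k\ge k_0$. Suppose that $\Phi$ fails on a $k$-vertex graph that has at least $\varepsilon k$ isolated vertices and no component with more than $\delta k$ vertices. Then $\wl(\Phi,k)\ge(1-\varepsilon)k$.
\end{itemize}
\end{mtheorem}

\begin{corollary}\label{cor:subgraph}
Let $\Phi$ be closed under taking subgraphs, true on infinitely many graphs, and false on some graph $F$. Then $\wl(\Phi,k)=(1-o(1))k$.
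\end{corollary}
\begin{proof}
The property holds on all edgeless graphs, and it fails on $F$ padded with any number of isolated vertices. Apply the second part of Main Theorem~\ref{thm:three}.
\end{proof}

We do not know whether $\wl(\Phi,k)=(1-o(1))k$ holds for \emph{all} edge-monotone properties. We also do not know whether some reduction can start from cliques of size $(1/2+\varepsilon)k$. Bicliques cannot give such a reduction, and Proposition~\ref{prop:limit} shows that coefficients modulo a fixed prime cannot settle either question.

\subsection{Prior Work}

\begin{enumerate}[(a)]
\item Curticapean, Dell, and Marx~\cite{CDM} expanded induced subgraph counts into homomorphism counts and showed that the hardest term determines the complexity.

\item Roth and Schmitt~\cite{RS} computed the coefficient of $K_k$ modulo primes by means of group actions. They treated, among others, edge-monotone properties that fail on odd cycles. D\"orfler, Roth, Schmitt, and Wellnitz~\cite{DRSW} extended this to other terms and gave the reduction from cliques via bicliques that we use.

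\item Roth, Schmitt, and Wellnitz~\cite{RSW} proved hardness for subgraph-closed properties, and Focke and Roth~\cite{FR} did so for hereditary properties. If all $k$-vertex graphs satisfying $\Phi$ have $o(k^2)$ edges, then Corollary~\ref{cor:subgraph} already follows from the method of~\cite{RSW}.

\item Besides their general theorem, D\"oring, Marx, and Wellnitz~\cite{DMW24} obtained cliques of size $k/p$ when $k$ is a power of a prime $p$. In particular, they reach $k/2$ when $k$ is a power of two.

\item Curticapean and Neuen~\cite{CN} and, independently, D\"oring, Marx, and Wellnitz~\cite{DMW25} obtained cliques of size $\Omega(k)$ for all $k$. Without monotonicity there are nontrivial properties that are easy to count~\cite{CDN}.

\item A parallel line of work concerns the decision-tree complexity of monotone graph properties. Its lower bounds include $k^2/16$~\cite{RV}, $k^2/9$~\cite{KK}, and, asymptotically, $k^2/4$~\cite{KSS}, $8k^2/25$~\cite{KT}, and $k^2/3$~\cite{ST}. The last three use topological fixed-point theorems, which do not supply the nonzero coefficients that we need. The first was adapted to polynomial degree in~\cite{DK}, and~\cite{CN} builds on this adaptation.
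\end{enumerate}

\subsection{High-level Ideas}

As in earlier work, we look for dense graphs with a nonzero coefficient. We split most of the $k$ vertices into $r$ blocks whose common size is a power of a prime $p$. By the orbit counting argument of Rivest and Vuillemin~\cite{RV}, all edges between two blocks then act as a single variable modulo $p$. We add three ideas.

\begin{enumerate}
\item \textbf{Few blocks and a large prime.} The resulting alternating sum is bounded in terms of $r$ alone. If $p$ is large, it suffices to show that this sum is a nonzero integer, and we may use a \emph{different} modulus for that. Large primes are dense, so only $o(k)$ vertices stay outside the blocks.

\item \textbf{Shifting along powers of cycles.} We must choose the graph inside the blocks so that $\Phi$ depends on the edges between them. Earlier arguments~\cite{RV,DMW24} move from small blocks to larger ones, which is impossible for blocks of prime size. We instead put powers of a cycle inside the blocks and raise the exponent one step at a time.

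\item \textbf{Comparing three primes.} The leftover vertices matter when a single isolated or universal vertex decides $\Phi$. In that case we assume that no large complete tripartite graph occurs. This assumption gives rules for deducing values of $\Phi$ from other values. Applying them with three different block sizes leads to a contradiction.
\end{enumerate}

\section{Technical Overview}

We identify a graph on $[k]=\{1,\dots,k\}$ with its edge set. The \emph{alternating enumerator} of $\Phi$ at such a graph $H$ is
\[
\widehat\Phi(H)=\sum_{S\subseteq E(H)}(-1)^{|S|}\Phi(S).
\]

\begin{definition}
A property $\Phi$ of $k$-vertex graphs \emph{supports} a graph $F$ if some $k$-vertex graph $H$ with $\widehat\Phi(H)\ne0$ contains $F$ as a subgraph. It supports $F$ \emph{modulo $p$} if $H$ can be chosen with $\widehat\Phi(H)\not\equiv0\pmod p$.
\end{definition}

The next lemma is known~\cite{DRSW,DMW24,CN}. We prove it in Appendix~\ref{app} in the exact form that we need.

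\begin{lemma}\label{lem:hard}
Let $\Phi$ be a property of $k$-vertex graphs.
\begin{enumerate}[(1)]
\item If $\Phi$ supports $K_{\ell,\ell}$ and $c\ge2$, then an $O(n^c)$-time algorithm for $\ind{\Phi,k}{G}$ yields one for counting $\ell$-cliques. The same holds modulo a prime $p$ if $\Phi$ supports $K_{\ell,\ell}$ modulo $p$.
\item If $\Phi$ supports a graph of minimum degree $d$, then $\wl(\Phi,k)\ge d$.
\end{enumerate}
\end{lemma}

Our task is therefore to show that $\Phi$ supports balanced complete $r$-partite graphs that cover almost all $k$ vertices. Sections~\ref{sec:frames} and~\ref{sec:cycles} develop the tools. Section~\ref{sec:one} treats $r=2$, Section~\ref{sec:two} treats $r=3$, and Section~\ref{sec:three} treats larger $r$ under the assumptions of Main Theorem~\ref{thm:three}.

\section{Additional Preliminaries}

\paragraph{Graphs.}
We write $I_m$, $K_m$, $P_m$, and $C_m$ for the edgeless graph, the clique, the path, and the cycle on $m$ vertices. We write $\overline G$ for the complement, $G\uplus H$ for the disjoint union, $rG$ for $r$ disjoint copies, and $G\vee H$ for the join. For graphs, $F\subseteq G$ means that $F$ is isomorphic to a subgraph of $G$.

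For a graph $X$ on $[r]$, the lexicographic product $X\circ Y$ consists of $r$ copies of $Y$, where copies $i$ and $j$ are completely joined if $ij\in E(X)$. The graph $\pth{G_1,\dots,G_t}$ is obtained from $G_1\uplus\dots\uplus G_t$ by completely joining $G_i$ to $G_{i+1}$ for each $i<t$. Its \emph{parts} $G_i$ may be empty.

The powers $P_m^d$ and $C_m^d$ join distinct vertices at distance at most $d$ in $P_m$ and $C_m$, respectively. For odd $q\ge3$ we have
\[
C_q^0=I_q,\qquad C_q^{(q-3)/2}\cong\overline{C_q},\qquad C_q^{(q-1)/2}=K_q .
\]

\paragraph{Properties.}
A graph $G$ is \emph{accepted} if $\Phi(G)=1$ and \emph{rejected} otherwise. A property of $k$-vertex graphs is \emph{proper} if it is edge-monotone, accepts $I_k$, and rejects $K_k$. These are exactly the edge-monotone properties that are nontrivial on $k$. A proper property is \emph{polarized} if it accepts every graph with an isolated vertex and rejects every graph with a universal vertex. The \emph{dual} of $\Phi$ is $\Phi^*(G)=1-\Phi(\overline G)$. If $\Phi$ is proper or polarized, then so is $\Phi^*$.

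\paragraph{Primes.}
Baker, Harman, and Pintz~\cite{BHP} proved that $[x-x^{0.525},x]$ contains a prime for all sufficiently large $x$.

\paragraph{Alternating sums.}
For a finite set $E$ and $g\colon2^E\to\{0,1\}$, let $\sigma(g)=\sum_{X\subseteq E}(-1)^{|X|}g(X)$. An element $e\in E$ is \emph{relevant} if $g(X)\ne g(X\cup\{e\})$ for some $X$. The following facts are standard, and the second is from~\cite{RV}.

\begin{lemma}\label{lem:sums}
Let $g\colon2^E\to\{0,1\}$ be non-increasing, and let $m=|E|\ge1$.
\begin{enumerate}[(1)]
\item We have $|\sigma(g)|\le\binom{m-1}{\lfloor(m-1)/2\rfloor}$.
\item Suppose that a $p$-group acts on $E$ and preserves $g$. Then, modulo $p$, the sum $\sigma(g)$ may be restricted to the invariant sets $X$. If the action is transitive and $g$ is not constant, then $\sigma(g)\equiv1\pmod p$.
\item If $m=3$ and all elements are relevant, then $|\sigma(g)|\in\{1,2\}$.
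\end{enumerate}
\end{lemma}
\begin{proof}
For (1), fix $e\in E$. Then $\sigma(g)$ is the sum of $(-1)^{|X|}$ over all $X\subseteq E\setminus\{e\}$ with $g(X)=1$ and $g(X\cup\{e\})=0$. Take a symmetric chain decomposition of the subsets of $E\setminus\{e\}$. It has $\binom{m-1}{\lfloor(m-1)/2\rfloor}$ chains. The sets $X$ in the sum form an interval of each chain, so each chain contributes $0$ or $\pm1$.

For (2), the summand is constant on each orbit of subsets, and an orbit with more than one member has size divisible by $p$. For a transitive action, only $\emptyset$ and $E$ are invariant.

For (3), up to renaming variables, $1-g$ is one of
\[
x\wedge y\wedge z,\qquad x\vee y\vee z,\qquad x\wedge(y\vee z),\qquad x\vee(y\wedge z),\qquad \operatorname{maj}(x,y,z).
\]
We have $|\sigma(g)|=1$ in the first four cases and $|\sigma(g)|=2$ in the last.
\end{proof}

\section{Frames and the Alternating Enumerator}\label{sec:frames}

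\subsection{Restrictions}

We may fix edges to be present or absent before taking an alternating sum.

\begin{lemma}\label{lem:restrict}
For disjoint edge sets $B$ and $S$ on $[k]$, we have
\[
\sum_{T\subseteq S}(-1)^{|T|}\Phi(B\cup T)=\sum_{A\subseteq B}(-1)^{|A|}\,\widehat\Phi(S\cup A).
\]
Hence, if the left side is nonzero (modulo $p$), then $\Phi$ supports $S$ (modulo $p$).
\end{lemma}
\begin{proof}
Expand the right side. For $A'\subseteq B$ and $T\subseteq S$, the coefficient of $\Phi(A'\cup T)$ is
\[
(-1)^{|T|}\sum_{A'\subseteq A\subseteq B}(-1)^{|A|-|A'|}.
\]
This equals $(-1)^{|T|}$ if $A'=B$, and it is zero otherwise.
\end{proof}

If $S\ne\emptyset$ and $B$ is the complement of $S$, then the left side equals $\pm\widehat{\Phi^*}(S)$. Thus $\Phi$ supports every graph with at least one edge that $\Phi^*$ supports.

The next lemma uses a case distinction from the study of evasiveness~\cite{KK,KSS}.

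\begin{lemma}\label{lem:peel}
Let $\Phi$ be proper on $k$ vertices, and let $2\le k_1\le k$. There is a proper property $\Psi$ on $k'$ vertices, with $k_1\le k'\le k$, such that
\begin{itemize}
\item $k'=k_1$ or $\Psi$ is polarized, and
\item every graph supported by $\Psi$ (modulo $p$) is supported by $\Phi$ (modulo $p$).
\end{itemize}
\end{lemma}
\begin{proof}
We use induction on $k$, and we may assume that $k>k_1$ and that $\Phi$ is not polarized. If $\Phi$ rejects a graph with an isolated vertex, then $G\mapsto\Phi(G\uplus K_1)$ is proper on $k-1$ vertices. Otherwise $\Phi$ accepts a graph with a universal vertex, and $G\mapsto\Phi(G\vee K_1)$ is proper on $k-1$ vertices. Lemma~\ref{lem:restrict}, with $B$ empty or a spanning star, shows that $\Phi$ supports whatever this smaller property supports.
\end{proof}

\subsection{Collapsing Blocks}

\begin{definition}
A \emph{$q$-frame} is a graph $B$ on $[k]$ together with disjoint \emph{blocks} $Q_1,\dots,Q_r\subseteq[k]$ of size $q$ such that, for every $i$,
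\begin{itemize}
\item $B[Q_i]\cong C_q^d$ for some $d\ge0$, which may depend on $i$, and
\item each vertex outside $Q_i$ is adjacent to all of $Q_i$ or to none of $Q_i$.
\end{itemize}
A pair $ij$ is \emph{free} if $B$ has no edge between $Q_i$ and $Q_j$. For a set $X$ of free pairs, $B_X$ is the graph obtained from $B$ by completely joining $Q_i$ to $Q_j$ for all $ij\in X$.
\end{definition}

The blocks need not cover $[k]$.

\begin{lemma}\label{lem:collapse}
Let $\Phi$ be edge-monotone, let $q>1$ be a power of an odd prime $p$, and let $B$ be a $q$-frame with $r$ blocks. Let $F$ be a graph on $[r]$ whose edges are free pairs. If
\[
\sum_{X\subseteq E(F)}(-1)^{|X|}\Phi(B_X)\not\equiv0\pmod p,
\]
then $\Phi$ supports $F\circ I_q$ modulo $p$.
\end{lemma}
\begin{proof}
Let $S$ consist of all edges between $Q_i$ and $Q_j$ for $ij\in E(F)$. The $p$-group $\mathbb Z_q^r$ rotates the blocks independently and fixes all other vertices. It preserves $B$, and hence it preserves the function $T\mapsto\Phi(B\cup T)$ on subsets of $S$. It has one orbit on $S$ for each edge of $F$, and each orbit has odd size $q^2$. By Lemma~\ref{lem:sums}(2), the sum in the statement is congruent to $\sum_{T\subseteq S}(-1)^{|T|}\Phi(B\cup T)$ modulo $p$. Now apply Lemma~\ref{lem:restrict}.
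\end{proof}

\section{Powers of Cycles and Quotient Properties}\label{sec:cycles}

We next show that edges between blocks can be traded for a higher cycle power inside the blocks.

\begin{lemma}\label{lem:shift}
Let $q\ge3$ be odd and let $r\ge3$.
\begin{enumerate}[(1)]
\item For all $d\ge0$, we have $rC_q^{d+1}\subseteq K_r\circ C_q^d$.
\item For $1\le d\le(q-5)/2$, we have $2C_q^{d+1}\subseteq K_2\circ C_q^d$ and $rC_q^{d+1}\subseteq C_r\circ C_q^d$.
\item If $r$ is odd and $r\le q$, then $rC_q\subseteq C_r\circ I_q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), list the vertices of $C_q$ as $0,1,-1,2,-2,\dots$. Neighbors are at most two positions apart, so $C_q^{d+1}\subseteq P_q^{2d+2}$. Hence $rC_q^{d+1}\subseteq P_{rq}^{2d+2}$. Send position $t\in\{0,\dots,rq-1\}$ to vertex $\lfloor t/r\rfloor$ of copy $t\bmod r$. Since $2d+2<r(d+1)$, adjacent positions that land in the same copy land at distance at most $d$.

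For (2), color the vertices of $C_q$ red and blue according to the cyclic word
\[
\mathsf R^{d+1}\,\mathsf B^{d+1}\,\mathsf{RRB}\,(\mathsf{RB})^{(q-2d-5)/2}.
\]
As $d\ge1$, no $d+2$ consecutive vertices have the same color. Order the red vertices linearly by cutting the cycle at the run $\mathsf B^{d+1}$. Two red vertices that are adjacent in $C_q^{d+1}$ are the ends of an arc with at most $d$ inner vertices. This arc cannot cross the long blue run, and it contains at most $d+1$ red vertices. So the two vertices are at most $d$ apart in our order.

Thus the red vertices induce a subgraph of $P_a^d$, where $a$ is their number. In the same way, the blue vertices induce a subgraph of $P_{q-a}^d$. Since $P_a^d\uplus P_{q-a}^d\subseteq C_q^d$, the $i$-th copy of $C_q^d$ can hold the red vertices of the $i$-th copy of $C_q^{d+1}$ and the blue vertices of the $(i-1)$-th. Reading indices modulo $2$ or modulo $r$ gives the two embeddings.

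For (3), take a closed walk $w_0,\dots,w_{q-1}$ of length $q$ in the cycle on $\mathbb Z_r$. It exists because $q-r$ is even and nonnegative. Send vertex $t$ of the $i$-th cycle to vertex $t$ of copy $w_t+i$.
\end{proof}

\begin{corollary}\label{cor:quotient}
Let $q\ge3$ be odd, let $r\ge3$, and let $\Phi$ be proper on $rq$ vertices. For some $d$, the property $X\mapsto\Phi(X\circ C_q^d)$ is proper on $r$ vertices.
\end{corollary}
\begin{proof}
Choose the largest $d\le(q-1)/2$ such that $rC_q^d$ is accepted; note that $d=0$ qualifies. If $d=(q-1)/2$, then $K_r\circ C_q^d$ is complete. Otherwise it contains the rejected graph $rC_q^{d+1}$. In both cases it is rejected.
\end{proof}

We use this corollary with $r\in\{3,4,11\}$, where we can control the top coefficient of every proper property.

\begin{lemma}\label{lem:small}
Let $\Psi$ be proper on $r$ vertices and let $p$ be a prime. Then $\widehat\Psi(K_r)\not\equiv0\pmod p$ in each of the following cases:
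\[
r=3\text{ and }p\ge3;\qquad r=4\text{ and }p\ge11;\qquad r=11\text{ and }(p=11\text{ or }p>2^{55}).
\]
\end{lemma}
\begin{proof}
For $r=3$, some edge is relevant, so by symmetry all three are. Apply Lemma~\ref{lem:sums}(3).

For $r=4$, let $x_1\ge x_2\ge x_3\ge x_4$ be the values of $\Psi$ on a single edge, a perfect matching, $C_4$, and $K_4$ minus an edge. These graphs have $6$, $3$, $3$, and $6$ labeled copies. Every other graph on four vertices, apart from $I_4$ and $K_4$, has $4$ or $12$ labeled copies. Hence
\[
\widehat\Psi(K_4)\equiv1-6x_1+3x_2+3x_3-6x_4\pmod4 .
\]
The right side is $1$, $-5$, or $-2$, so $\widehat\Psi(K_4)\ne0$. Lemma~\ref{lem:sums}(1) gives $|\widehat\Psi(K_4)|\le10<p$.

For $r=11$, take the vertex set $\mathbb F_{11}$. The translations have five orbits of edges, each of size $11$, indexed by the group $E=\mathbb F_{11}^*/\{\pm1\}$. For $A\subseteq E$, let $g(A)$ be the value of $\Psi$ on the union of the orbits in $A$. By Lemma~\ref{lem:sums}(2), we have $\widehat\Psi(K_{11})\equiv\sigma(g)\pmod{11}$.

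The function $g$ is non-increasing and not constant. It is preserved by the transitive action of the $5$-group $E$ on itself, because multiplication by a nonzero scalar permutes the vertices. So $\sigma(g)\equiv1\pmod5$, and $|\sigma(g)|\le6$ by Lemma~\ref{lem:sums}(1). It follows that $\widehat\Psi(K_{11})\not\equiv0\pmod{11}$. In particular $0<|\widehat\Psi(K_{11})|\le2^{55}$, which settles the case $p>2^{55}$.
\end{proof}

\begin{corollary}\label{cor:exact}
Let $r$ and $p$ be as in Lemma~\ref{lem:small}, and let $q>1$ be a power of $p$. Every proper property on $rq$ vertices supports $K_r\circ I_q$ modulo $p$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:small} to the property from Corollary~\ref{cor:quotient}. Then apply Lemma~\ref{lem:collapse} to the frame $rC_q^d$ with $F=K_r$.
\end{proof}

\section{Main Result 1: Almost Spanning Bicliques}\label{sec:one}

\begin{proposition}\label{prop:biclique}
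Let $q>1$ be a power of a prime $p\ge11$. Every proper property $\Phi$ on $k\ge4q$ vertices supports $K_{2q,2q}$ modulo $p$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:peel}, we may assume that $k=4q$ or that $\Phi$ is polarized. If $k=4q$, then Corollary~\ref{cor:exact} applies, and $K_4\circ I_q$ contains $K_{2q,2q}$.

Suppose that $\Phi$ is polarized. Choose four disjoint blocks of size $q$. Let $B$ consist of a clique on $[k]\setminus(Q_3\cup Q_4)$ and no other edges. Let $F$ have the edges $13,14,23,24$, and put $g(X)=\Phi(B_X)$ for $X\subseteq E(F)$.

The graph $B$ has an isolated vertex and $B_{E(F)}$ has a universal vertex, so $g$ is not constant. The swaps $1\leftrightarrow2$ and $3\leftrightarrow4$ preserve $g$ and generate a $2$-group that is transitive on $E(F)$. By Lemma~\ref{lem:sums}, the integer $\sigma(g)$ is odd and $|\sigma(g)|\le3$. Lemma~\ref{lem:collapse} now shows that $\Phi$ supports $F\circ I_q=K_{2q,2q}$ modulo $p$.
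\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:one}]
Combine Proposition~\ref{prop:biclique} with Lemma~\ref{lem:hard}(1). For the first part, let $q$ be the largest prime that is at most $k/4$. For large $k$, we have $2q\ge k/2-2(k/4)^{0.525}\ge k/2-k^{0.525}$.
\end{proof}

\section{Main Result 2: Almost Spanning Complete Tripartite Graphs}\label{sec:two}

The main work is again in the polarized case.

\begin{proposition}\label{prop:polarized}
Let $q_1<q_2<q_3$ be odd primes with $q_2-q_1\ge4$ and $q_3-q_2\ge4$, and let $3q_3\le k\le4q_1-4$. Every polarized property $\Phi$ on $k$ vertices supports $K_{q_1,q_1,q_1}$.
\end{proposition}

Until the end of its proof, we assume that $\Phi$ is a counterexample. By the remark after Lemma~\ref{lem:restrict}, the dual $\Phi^*$ is then a counterexample as well. We will use that $q_3<4q_1/3$.

\subsection{Deduction Rules}

Let $q\in\{q_1,q_2,q_3\}$, and let $B$ be a $q$-frame with three blocks in which all three pairs are free. We write $B_{12,13}$ for $B_{\{12,13\}}$, and similarly for other sets of pairs. Since $\Phi$ does not support $K_{q,q,q}$, Lemmas~\ref{lem:sums}(3) and~\ref{lem:collapse} give the following rule.
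\begin{description}
\item[(R0)] At least one of the pairs $12$, $13$, $23$ is not relevant for $X\mapsto\Phi(B_X)$.
\end{description}
Let $a,b,c$ be the three pairs in any order. We record two consequences.
\begin{description}
\item[(R1)] If $B_{a,b}$ is rejected and $B_b$ is accepted, then $\Phi(B_a)=\Phi(B_{a,c})$.
\item[(R2)] If $B_a$, $B_b$, and $B_c$ are rejected, then $B$ is rejected.
\end{description}
In (R1), the hypothesis makes $a$ relevant. If $B_a$ were accepted and $B_{a,c}$ rejected, then $b$ and $c$ would be relevant too. In (R2), accepting $B$ would make all three pairs relevant.

Write $s=k-3q$, so that $0\le s<q$. Let $R$ be a graph on $s$ vertices, and let $Y_2,Y_3$ be powers of $C_q$. Most of our frames have the form
\[
A=A(R;Y_2,Y_3)=(R\vee K_q)\uplus Y_2\uplus Y_3 ,
\]
where the blocks $Q_1,Q_2,Q_3$ are the vertex sets of $K_q,Y_2,Y_3$. In $A_{12,13}$ the vertices of $Q_1$ are universal, so this graph is rejected. If $Y_2=I_q$, then $A_{13}$ has isolated vertices and is accepted. By (R1),
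\begin{equation}\label{eq:rule}
\Phi(A_{12})=\Phi(A_{12,23})\qquad\text{whenever }Y_2=I_q .
\end{equation}

\subsection{Two Accepted Graphs}

\begin{claim}\label{cl:one}
For $q\in\{q_2,q_3\}$, the graph $K_{k-2q}\uplus2C_q$ is accepted.
\end{claim}
\begin{proof}
We use blocks of size $m=q_1$, and in this proof we put $s=k-3m\ge2$. For $A=A(K_s;I_m,I_m)$, the graph $A_{12}$ has isolated vertices. By~\eqref{eq:rule}, the graph
\[
Z=A_{12,23}=\pth{K_s,K_m,I_m,I_m}
\]
is accepted.

We next enlarge the third part of $Z$ by two vertices. Start from $A(K_{s-2}\uplus I_2;I_m,I_m)$ and join the two vertices $u,v$ of $I_2$ to all of $Q_3$. Call the resulting frame $B$. As before, $B_{12,13}$ is rejected and $B_{13}$ is accepted. Moreover $B_{12}\subseteq Z$, as the following assignment to the four parts of $Z$ shows:
\[
K_{s-2}\text{ and two vertices of }Q_2;\qquad Q_1;\qquad u,\,v,\text{ and the rest of }Q_2;\qquad Q_3 .
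\]
So $B_{12}$ is accepted, and by (R1) so is
\[
B_{12,23}=\pth{K_{s-2},K_m,I_{m+2},I_m}.
\]

This graph contains $K_{k-2q}\uplus2C_q$. Indeed, since $m$ is odd, its last two parts can be partitioned into two paths with $m$ and $m+2$ vertices, with all four ends in $I_{m+2}$. Close them into cycles of length $q$ with $q-m$ and $q-m-2$ vertices of $K_m$, respectively. Both numbers are at least $2$, and their sum is less than $m$. The remaining $k-2q$ vertices lie in the first two parts and form a clique.
\end{proof}

\begin{claim}\label{cl:two}
For $q\in\{q_2,q_3\}$, the graph $K_{k-2q}\uplus\overline{2C_q}$ is accepted and its complement $I_{k-2q}\vee2C_q$ is rejected.
\end{claim}
\begin{proof}
Consider the frame $A=A(K_s;C_q^d,C_q^d)=K_{k-2q}\uplus2C_q^d$, and suppose that it is accepted. As $A_{12,13}$ is rejected, one of the pairs $12$ and $13$ is relevant. By symmetry both are. By (R0), the graph $A_{23}=K_{k-2q}\uplus(K_2\circ C_q^d)$ is accepted. If $1\le d\le(q-5)/2$, then Lemma~\ref{lem:shift}(2) shows that $K_{k-2q}\uplus2C_q^{d+1}$ is accepted.

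Claim~\ref{cl:one} starts this induction at $d=1$. At $d=(q-3)/2$, the accepted graph $A_{23}$ is $K_{k-2q}\uplus\overline{2C_q}$. The same argument shows that $\Phi^*$ accepts this graph, which means that $\Phi$ rejects its complement.
\end{proof}

\subsection{Two Rejected Graphs}

\begin{claim}\label{cl:three}
For $q\in\{q_2,q_3\}$, the graph $W=(K_q\vee I_{q+s})\uplus C_q$ is rejected.
\end{claim}
\begin{proof}
Consider the frame $B=I_q\uplus\pth{K_q,I_s,C_q}$, whose blocks $Q_1,Q_2,Q_3$ are the vertex sets of $I_q,K_q,C_q$. The graph $B_{12,23}$ has a universal vertex and $B_{23}$ has an isolated vertex. By (R1), we have $\Phi(B_{12})=\Phi(B_{12,13})$. Now $B_{12,13}=I_{k-2q}\vee(K_q\uplus C_q)$ is rejected by Claim~\ref{cl:two}. Hence $B_{12}=\pth{I_q,K_q,I_s,C_q}$ is rejected.

Moving $q-s$ vertices from the first part to the third only adds edges. So $\pth{I_s,K_q,I_q,C_q}$ is rejected. This is the graph $A_{12,23}$ for $A=A(I_s;I_q,C_q)$. By~\eqref{eq:rule}, the graph $A_{12}=W$ is rejected.
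\end{proof}

\begin{claim}\label{cl:four}
For $q\in\{q_2,q_3\}$, the graph $K_{k-2q}\uplus K_q\uplus C_q$ is rejected.
\end{claim}
\begin{proof}
Let $A=A(K_s;I_q,K_q)$. The graph $A_{12}$ contains $W$. So does $A_{13,23}=\pth{K_s,K_q,K_q,I_q}$: the clique $Q_3$ is joined to $Q_2$ and to any $s$ vertices of $Q_1$, and the other $q$ vertices form a clique. Thus $A_{12}$ and $A_{13,23}$ are rejected. As $A_{13}$ is accepted, (R1) gives $\Phi(A_{23})=\Phi(A_{12,23})=0$.

Now let $A'=A(K_s;C_q,K_q)$. We have $A'_{12}\supseteq A_{12}$, $A'_{23}\supseteq A_{23}$, and $A'_{13}\supseteq W$. All three graphs are therefore rejected. By (R2), so is $A'=K_{k-2q}\uplus C_q\uplus K_q$.
\end{proof}

\subsection{The Contradiction}

\begin{proof}[Proof of Proposition~\ref{prop:polarized}]
Put $m=q_2$, $q=q_3$, and $j=q-m\ge4$. Consider
\[
B=K_{k-2q}\uplus\pth{K_m,\overline{P_j},\overline{P_j},K_m}.
\]
Call the parts of the second summand $Q_2,R_2,R_3,Q_3$, in this order. Let $Q_1$ consist of $m$ vertices of the first summand, and let $R_1$ be the rest of that clique. Then $B$ is an $m$-frame with blocks $Q_1,Q_2,Q_3$, and all three pairs are free. We show that $B$ violates (R2).

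\emph{The graph $B$ is accepted.} The complement of its second summand is $\pth{P_j,I_m,I_m,P_j}$, with parts $R_3,Q_2,Q_3,R_2$. Since $m$ is odd, we can partition $Q_2\cup Q_3$ into two paths of this complement with $m$ vertices each, one with both ends in $Q_2$ and one with both ends in $Q_3$. The paths on $R_3$ and $R_2$ close them into two cycles of length $q$. Hence $B\subseteq K_{k-2q}\uplus\overline{2C_q}$, and Claim~\ref{cl:two} applies.

\emph{The graph $B_{23}$ is rejected.} The set $R_2\cup R_3$ has a Hamiltonian path from $R_2$ to $R_3$. Close it into a cycle of length $q$ with $2m-q\ge2$ vertices of the clique $Q_2\cup Q_3$, using at least one vertex from each block. The other $q$ vertices of this clique form a $K_q$. So $B_{23}\supseteq K_{k-2q}\uplus K_q\uplus C_q$, and Claim~\ref{cl:four} applies with the prime $q_3$.

\emph{The graph $B_{12}$ is rejected.} Choose $k-2m$ vertices of the clique $Q_1\cup Q_2$. As $4m-k\ge4$, we can do this so that the unchosen sets $Q_1'\subseteq Q_1$ and $Q_2'\subseteq Q_2$ have at least two vertices each. The set
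\[
U=Q_1'\cup R_1\cup Q_2'\cup R_2\cup R_3
\]
has $k-(k-2m)-m=m$ vertices. We claim that it has a Hamiltonian cycle.

The sets $R_2$ and $R_3$ have equal size and are completely joined, and $R_3$ contains an edge. So $R_2\cup R_3$ has a Hamiltonian path with both ends in $R_2$. From one end, go to a vertex of $Q_2'$. Then traverse the clique $Q_1'\cup R_1$, starting and ending in $Q_1'$. Finally, visit the other vertices of $Q_2'$ and return to the other end of the path.

Together with the chosen vertices and $Q_3$, this cycle shows that $B_{12}\supseteq K_{k-2m}\uplus K_m\uplus C_m$. Claim~\ref{cl:four} applies with the prime $q_2$.

Finally, $B_{13}\cong B_{12}$ is rejected as well. This contradicts (R2).
\end{proof}

\begin{proposition}\label{prop:tri}
For all sufficiently large $k$, every proper property on $k$ vertices supports $K_{t,t,t}$ for some $t\ge k/3-O(k^{0.525})$.
\end{proposition}
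\begin{proof}
List the five largest primes that are at most $k/3$ in increasing order, and let $q_1,q_2,q_3$ be the first, third, and fifth. Consecutive ones differ by at least $4$, and $q_1\ge k/3-O(k^{0.525})$. In particular $k\le4q_1-4$ for large $k$.

Apply Lemma~\ref{lem:peel} with $k_1=3q_3$. If the resulting property has $3q_3$ vertices, use Corollary~\ref{cor:exact} with $r=3$. Otherwise it is polarized, and Proposition~\ref{prop:polarized} applies.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:two}]
The graph $K_{t,t,t}$ has minimum degree $2t$. Combine Proposition~\ref{prop:tri} with Lemma~\ref{lem:hard}(2).
\end{proof}

Up to sign, the numbers $\widehat\Phi(H)$ are the coefficients of the real multilinear polynomial that represents $\Phi$. By Proposition~\ref{prop:tri}, this polynomial has degree at least $k^2/3-O(k^{1.525})$. So the decision-tree bound of Scheidweiler and Triesch~\cite{ST} holds already for the degree.

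\section{Main Result 3: Many Parts}\label{sec:three}

\subsection{Lower Bounds}

\begin{proof}[Proof of Main Theorem~\ref{thm:three}]
The first part follows from Corollary~\ref{cor:exact} with $r=11$ and Lemma~\ref{lem:hard}(2), since $K_{11}\circ I_q$ has minimum degree $10q$.

For the second part, fix a prime $r\ge2/\varepsilon$ and put $\delta=\varepsilon/(4r)$. Let $q$ be the largest prime that is at most $k/r$. For large $k$, we have
\[
q>2^{\binom r2}\qquad\text{and}\qquad r(q-1)\ge(1-\varepsilon/2)k .
\]
Consider the frames $B^{(d)}=rC_q^d\uplus I_{k-rq}$. The graph $B^{(0)}$ is accepted.

We show that $B^{((q-3)/2)}$ is rejected. It contains $2r$ disjoint cliques of size $(q-1)/2$. Take the rejected graph from the hypothesis, and place its components with at least two vertices into these cliques one by one. If some component did not fit, then we would already have placed more than $r(q-1)-2r\delta k\ge(1-\varepsilon)k$ vertices. This is impossible, as at least $\varepsilon k$ vertices are isolated. So the rejected graph is a subgraph of $B^{((q-3)/2)}$.

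Hence there is a $d\le(q-5)/2$ such that $B^{(d)}$ is accepted and $B^{(d+1)}$ is rejected. Define a property on $r$ vertices by
\[
\Psi(X)=\Phi\bigl((X\circ C_q^d)\uplus I_{k-rq}\bigr).
\]
It accepts $I_r$, and by parts (2) and (3) of Lemma~\ref{lem:shift} it rejects $C_r$.

We now use the odd-cycle argument of~\cite{RS}. As $r$ is prime, every rotation-invariant graph on $\mathbb Z_r$ with an edge contains $C_r$. Lemma~\ref{lem:sums}(2) therefore gives $\widehat\Psi(K_r)\equiv1\pmod r$, and so $0<|\widehat\Psi(K_r)|<q$. By Lemma~\ref{lem:collapse}, the property $\Phi$ supports $K_r\circ I_q$. This graph has minimum degree $(r-1)q\ge(1-\varepsilon/2)^2k\ge(1-\varepsilon)k$, and Lemma~\ref{lem:hard}(2) completes the proof.
\end{proof}

\subsection{The Limits of a Fixed Prime}

The classical link between connectivity and the chromatic polynomial shows what coefficients modulo one prime can achieve.

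\begin{proposition}\label{prop:limit}
Let $\Phi$ be the property of being disconnected, let $p$ be a prime, and let $H$ be a $k$-vertex graph with $\widehat\Phi(H)\not\equiv0\pmod p$. Then $H$ is $p$-colorable. Consequently $\tw(H)\le(1-1/p)k$, and every clique minor of $H$ has at most $(k+p)/2$ vertices.
\end{proposition}
\begin{proof}
We may assume that $H$ has an edge. The number of proper $p$-colorings of $H$ is
\[
N=\sum_{S\subseteq E(H)}(-1)^{|S|}p^{c(S)},
\]
where $c(S)$ is the number of components of $([k],S)$. Thus
\[
N/p\equiv\sum_{S:\,c(S)=1}(-1)^{|S|}=-\widehat\Phi(H)\pmod p,
\]
and so $N\ne0$. The complement of a largest color class is a vertex cover of size at most $(1-1/p)k$, which bounds the treewidth. In a clique minor, at most $p$ branch sets are single vertices, which gives the last bound.
\end{proof}

Fix a prime $p\ge11$ and let $k=4p^a$. Modulo $p$, every proper property then supports a graph with a $K_{k/2}$ minor, by Proposition~\ref{prop:biclique}. This is optimal up to the additive constant $p/2$. Likewise, for $k=11^a$ with $a\ge2$, the treewidth $10k/11$ from Corollary~\ref{cor:exact} is exactly optimal modulo~$11$.

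\appendix
\section{Lower Bounds via the Alternating Enumerator}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:hard}(1)]
We follow~\cite{DRSW,DMW24}. Let $H$ be a graph on $[k]$ with $\widehat\Phi(H)\ne0$ that contains a biclique with sides $a_1,\dots,a_\ell$ and $b_1,\dots,b_\ell$. Given a graph $G$ on $[n]$, we build a graph $G'$ with one independent class $V_h$ for each $h\in[k]$. If $h$ lies in the biclique, then $V_h=\{h\}\times[n]$. Otherwise $V_h$ is a single vertex. The edges are as follows.
\begin{itemize}
\item The vertices $(a_i,u)$ and $(b_i,v)$ are adjacent if $u=v$.
\item For $i<j$, the vertices $(a_i,u)$ and $(b_j,v)$ are adjacent if $u<v$ and $uv\in E(G)$.
\item For every other edge $hh'$ of $H$, the classes $V_h$ and $V_{h'}$ are completely joined.
\end{itemize}
A \emph{transversal} $T$ contains one vertex from each class. Let $E_T\subseteq E(H)$ be the set of pairs of classes whose vertices in $T$ are adjacent. The transversals with $E_T=E(H)$ correspond bijectively to the $\ell$-cliques of $G$, listed in increasing order. Let $N$ be their number.

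For $S\subseteq E(H)$ and $J\subseteq[k]$, let $G'_{S,J}$ be the graph that keeps only the classes in $J$ and only the edges lying over $S$. By inclusion--exclusion over the classes,
\[
\sum_{J\subseteq[k]}(-1)^{k-|J|}\,\ind{\Phi,k}{G'_{S,J}}=\sum_{T}\Phi(S\cap E_T).
\]
Multiply by $(-1)^{|S|}$ and sum over $S$. A transversal with $E_T=E(H)$ contributes $\widehat\Phi(H)$. Any other transversal contributes $0$, as we see by toggling an edge of $E(H)\setminus E_T$. The total is therefore $\widehat\Phi(H)\cdot N$.

So we obtain $N$ from $2^{k+|E(H)|}$ calls on graphs with at most $kn$ vertices. For fixed $k$, building these graphs takes time $O(n^2)$. If $p\nmid\widehat\Phi(H)$, the same computation works modulo $p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hard}(2)]
We use the following result of~\cite[Theorem~2]{LB}, which builds on~\cite{N,S}. Consider a finite linear combination of homomorphism counts from pairwise non-isomorphic graphs, with nonzero rational coefficients. Its Weisfeiler--Leman dimension is the largest treewidth of these graphs, provided that this treewidth is positive.

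By M\"obius inversion,
\[
\ind{\Phi,k}{G}=\sum_H(-1)^{|E(H)|}\,\widehat\Phi(H)\cdot\#\mathrm{Sub}(H\to G),
\]
where $H$ ranges over the isomorphism types of $k$-vertex graphs. The subgraph count $\#\mathrm{Sub}(H\to G)$ equals $\#\mathrm{Hom}(H\to G)/|\mathrm{Aut}(H)|$ plus a linear combination of homomorphism counts from graphs with fewer vertices~\cite{CDM}. Hence every $H$ with $\widehat\Phi(H)\ne0$ occurs in the homomorphism expansion, and $\wl(\Phi,k)\ge\tw(H)$. Finally, a graph that has a subgraph of minimum degree $d$ has treewidth at least $d$.
\end{proof}

\end{document}
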